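\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alt}{Alt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Prescribing representation growth]{Prescribing the
  representation growth of \\ quasi-semisimple profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The polynomial degree $\alpha(G)$ of representation growth of a
  profinite group $G$ is the abscissa of convergence of its
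  representation zeta function.  Klopsch, Piccolo and Sp\"ath
  constructed cartesian products of finite simple groups of Lie type
  with prescribed degree, both for a fixed Lie type and for growing
  Lie ranks.  In the latter case they also control the degree of the
  universal covering group.

  We give a short proof of their theorem, in which both constructions
  come from one rule for truncating divergent series.  With one
  further argument we show that $\alpha(G) = \alpha(G/\mathrm{Z}(G))$
  for every quasi-semisimple profinite group~$G$, which answers their
  Invariant Degree Problem.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For a profinite group $G$, let $\Irr(G)$ be the set of its continuous
irreducible complex characters.  We consider the \emph{representation
  zeta function} at real arguments $\sigma \ge 0$, together with its
abscissa of convergence:
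\[
  \zeta_G(\sigma) = \sum\nolimits_{\chi \in \Irr(G)} \chi(1)^{-\sigma},
  \qquad
  \alpha(G) = \inf \{ \sigma > 0 \mid \zeta_G(\sigma) < \infty \}.
\]
Both may take the value~$\infty$.  If $\alpha(G)$ is finite, then $G$
is said to have \emph{polynomial representation growth} (PRG) of
degree~$\alpha(G)$.

Our terminology is that of~\cite{KPS26}.  A \emph{semisimple}
profinite group is a cartesian product $\prod_i S_i$ of non-abelian
finite simple groups.  A topologically perfect profinite group $G$
with $G/\mathrm{Z}(G) \cong \prod_i S_i$ is \emph{quasi-semisimple}.
It is a quotient of its \emph{universal covering group}
$\widetilde{G} = \prod_i \widetilde{S}_i$, where $\widetilde{S}_i$ is
the universal cover of~$S_i$.  A \emph{Lie type}
$\lambda = (\Phi,\tau)$ consists of an irreducible root system $\Phi$
and an automorphism $\tau$ that stabilises a positive system~$\Phi^+$.
The corresponding simple group over $\mathbb{F}_q$ is denoted
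by~$S_\lambda(q)$.  A semisimple group \emph{in characteristic $p$ and
  of Lie type~$\lambda$} is a product
$H = \prod_{j \in \N} S_\lambda(q_j)$, where the $q_j > 3$ are powers
of~$p$, and we put $\rk(H) = \rk(\Phi)$.  A semisimple group has
\emph{growing Lie ranks} if, for every~$\ell$, only finitely many of
its simple factors have Lie rank at most~$\ell$.

Kassabov and Nikolov~\cite{KN06} realised every positive real number
as the degree of a product of alternating groups.  Garc\'ia
Rodr\'iguez and Klopsch~\cite[Chapter~6]{Gar16} did the same with
certain families of classical groups.  The main theorem of Klopsch,
Piccolo and Sp\"ath~\cite[Theorem~1.4]{KPS26} covers all Lie types and
characteristics, and it provides groups of growing Lie ranks.  We
prove it in the following form.

\begin{theorem} \label{thm:main}
  Let $\varrho \in \R_{>0}$.

  \smallskip

  \noindent \textup{(1)} If $p$ is a prime and $\lambda = (\Phi,\tau)$
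  is a Lie type with $\varrho \ge \rk(\Phi)/\lvert \Phi^+ \rvert$,
  then some semisimple profinite group $H$ in characteristic $p$ and
  of Lie type $\lambda$ satisfies $\alpha(H) = \varrho$.

  \smallskip

  \noindent \textup{(2)} For $m \in \N$, let $H_m$ be a semisimple
  profinite group in characteristic $p_m$ and of Lie type~$\lambda_m$.
  Suppose that $\rk(H_m) \to \infty$ and $\alpha(H_m) \to \varrho$ as
  $m \to \infty$.  Then the groups $H_m$ have finite quotients $K_m$
  such that the semisimple group $G = \prod_m K_m$ has growing Lie
  ranks and $\alpha(G) = \alpha(\widetilde{G}) = \varrho$.
\end{theorem}

The hypotheses are slightly weaker than in~\cite{KPS26}, where the
inequality in~(1) is strict and the convergence in~(2) is from below.

The proof in~\cite{KPS26} starts from a theorem of Avni, Klopsch, Onn
and Voll \cite[Theorem~3.1]{AKOV16}, which approximates the zeta
functions of finite groups of Lie type by Dirichlet polynomials, from
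both sides and uniformly across isogeny types.  From it the authors
deduce that $\alpha(G) = \alpha(\widetilde{G})$ for bounded Lie ranks.
They obtain~(1) by fitting multiplicities to a dominant monomial,
and~(2) by a separate recursion that controls the number of
representations of $G$ and $\widetilde{G}$ in successive ranges of
dimensions.

We do not approximate the zeta functions of the simple factors.
Instead we use their exact, unknown values to decide how many factors
to take: the $m$th block receives factors $S$ until the sum of the
numbers $\zeta_S(\varrho_m) - 1$ first reaches~$1$, where
$\varrho_m \to \varrho$.  This rule gives both parts of the theorem.
The blocks are chosen independently of one another, and no invariance
theorem for bounded ranks is required.

Two facts about character degrees enter.  The first, a one-sided
estimate of Liebeck and Shalev~\cite{LS05}, prevents the last factor
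of a block from overshooting.  It is much weaker than the
approximation theorem, and we include its short proof.  The second is
read off from the table of Landazuri and Seitz~\cite{LaSe74}: the
least non-trivial character degrees of $S$ and $\widetilde{S}$ agree
up to an absolute constant.  The shape $\prod_m K_m$ of the group
in~(2) is taken from \cite[Theorem~5.4]{KPS26}, and the stopping rule
is the one familiar from Riemann's rearrangement theorem.

The Invariant Degree Problem of~\cite{KPS26} asks whether
$\alpha(G) = \alpha(\widetilde{G})$ for all quasi-semisimple groups
with PRG.  For uniformly bounded Lie ranks this is
\cite[Theorem~1.3]{KPS26}.  Our approach extends to a full answer,
which to our knowledge is new.

\begin{theorem} \label{thm:invariance}
  Every quasi-semisimple profinite group $G$ satisfies
  \[
    \alpha(G/\mathrm{Z}(G)) = \alpha(G) = \alpha(\widetilde{G}).
  \]
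\end{theorem}

\noindent \textit{Organisation.}  The two facts about character
degrees are recorded in Section~\ref{sec:finite}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:cover} establishes Theorem~\ref{thm:invariance},
which is not needed for Theorem~\ref{thm:main}.
Appendix~\ref{sec:appendix} contains a proof of the estimate of
Liebeck and Shalev.

%%%%%

\section{Character degrees of finite groups of Lie type}
\label{sec:finite}

For a finite perfect group $X \ne 1$, we put $\eta_X = \zeta_X - 1$
and write $\mu(X)$ for the least degree of a non-principal irreducible
character.  The function $\eta_X$ is positive and decreasing, and for
$\sigma, \varepsilon \ge 0$ we have
\begin{equation} \label{equ:basic}
  \mu(X)^{-\sigma} \le \eta_X(\sigma)
  \qquad \text{and} \qquad
  \eta_X(\sigma + \varepsilon) \le \mu(X)^{-\varepsilon} \,
  \eta_X(\sigma).
\end{equation}

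Let $L_\lambda(q) = \mathbf{G}^F$ be the finite group of Lie type
$\lambda$ over $\mathbb{F}_q$, where $\mathbf{G}$ is simple and simply
connected and $F$ is a Frobenius endomorphism.  As in~\cite{KPS26},
the Suzuki and Ree groups are not included.  We disregard the finitely
many cases, all with $q \le 3$, in which $L_\lambda(q)$ is not
quasi-simple.  The group
$S_\lambda(q) = L_\lambda(q)/\mathrm{Z}(L_\lambda(q))$ has universal
cover $L_\lambda(q)$ for all but finitely many pairs $(\lambda,q)$;
see \cite[Theorem~24.17 and Remark~24.19]{MT11}.  By inflation,
$\eta_{S_\lambda(q)} \le \eta_{L_\lambda(q)}$.

The first fact is part of \cite[Theorem~1.1]{LS05}; see also
Appendix~\ref{sec:appendix}.

\begin{theorem}[Liebeck and Shalev] \label{thm:LS}
  Fix a Lie type $\lambda = (\Phi,\tau)$ and
  $\sigma > \rk(\Phi)/\lvert \Phi^+ \rvert$.  Then
  $\eta_{L_\lambda(q)}(\sigma) \to 0$ as $q \to \infty$.
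\end{theorem}

In particular, $\mu(S_\lambda(q)) \to \infty$ as $q \to \infty$,
by~\eqref{equ:basic}.  The second fact is as follows.

\begin{proposition} \label{pro:min-degree}
  There is an absolute constant $c$ such that
  $\mu(S) \le c \, \mu(L)$ for all $S = S_\lambda(q)$ and
  $L = L_\lambda(q)$.  Consequently,
  \begin{equation} \label{equ:compare}
    \eta_L(\sigma + \varepsilon) \le c^\sigma \, \eta_S(\sigma) \,
    \eta_L(\varepsilon) \qquad \text{for all $\sigma, \varepsilon > 0$.}
  \end{equation}
\end{proposition}

\begin{proof}
  We may ignore finitely many groups, and we may suppose that
  $\mathrm{Z}(L) \ne 1$.  Then $L$ occurs in the following table.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{lll}
      \toprule
      \text{type} & \mu(L) \ge & \mu(S) \le \\
      \midrule
      \mathsf{A}_\ell & (q^\ell - 1)/2 & (q^{\ell+1} - q)/(q-1) \\
      {}^2\mathsf{A}_\ell, \ \ell \ge 2
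        & (q^{\ell+1} - q)/(q+1) & (q^{\ell+1} - (-1)^\ell q)/(q+1) \\
      \mathsf{B}_\ell, \ \ell \ge 3, \ q \text{ odd}
        & q^{\ell-1}(q^{\ell-1} - 1) & (q^{2\ell} - 1)/(q^2-1) \\
      \mathsf{C}_\ell, \ \ell \ge 2, \ q \text{ odd}
        & (q^\ell - 1)/2 & (q^\ell + 1)/2 \\
      \mathsf{D}_\ell, \, {}^2\mathsf{D}_\ell, \ \ell \ge 4
        & q^{\ell-1}(q^{\ell-2} - 1)
        & (q^\ell \mp 1)(q^{\ell-1} \pm q)/(q^2-1) \\
      \midrule
      \mathsf{E}_6, \, {}^2\mathsf{E}_6
        & q^9(q^2-1) & q(q^4+1)(q^6 \pm q^3 + 1) \\
      \mathsf{E}_7 & q^{15}(q^2-1) & q(q^6+1)(q^{14}-1)/(q^4-1) \\
      \bottomrule
    \end{array}
  \]
  The middle column gives the Landazuri--Seitz lower bounds for
  non-trivial projective representations of~$S$, in places slightly
  weakened.  They hold with finitely many exceptions; see
  \cite{LaSe74,SZ93} and \cite[Table~5.3.A]{KL90}.

  Outside types $\mathsf{B}_\ell$ and $\mathsf{C}_\ell$, the entry in
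  the last column is the degree of a unipotent character
  \cite[Sections~13.8 and~13.9]{Car93}, and unipotent characters are
  trivial on~$\mathrm{Z}(L)$.  In type $\mathsf{B}_\ell$ it is the
  degree of the semisimple character of $\mathsf{SO}_{2\ell+1}(q)$
  attached to an involution of $\mathsf{Sp}_{2\ell}(q)$ with
  centraliser $\mathsf{Sp}_2(q) \times \mathsf{Sp}_{2\ell-2}(q)$; see
  \cite[Section~8.4]{Car93}.  We restrict this character to the
  subgroup $S$ of index~$2$.  In type $\mathsf{C}_\ell$, the group $L$
  has irreducible Weil representations of degrees $(q^\ell - 1)/2$ and
  $(q^\ell + 1)/2$; see~\cite{Ger77}.  One of these degrees is odd.
  In that representation the central involution acts as a scalar
  $\pm 1$ of determinant~$1$, hence trivially.

  In each row the last entry is at most four times the middle one,
  which proves the first assertion.  By~\eqref{equ:basic}, it follows
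  that
  \[
    \eta_L(\sigma + \varepsilon)
    \le \mu(L)^{-\sigma} \eta_L(\varepsilon)
    \le c^\sigma \mu(S)^{-\sigma} \eta_L(\varepsilon)
    \le c^\sigma \eta_S(\sigma) \, \eta_L(\varepsilon). \qedhere
  \]
\end{proof}

Only the classical rows of the table are relevant to
Theorem~\ref{thm:main}.

%%%%%

\section{Products with prescribed degree of growth} \label{sec:main}

We start with a standard convergence criterion, which also underlies
\cite[Lemma~5.2]{KPS26}.

\begin{lemma} \label{lem:sum}
  If $G = \prod_{i \in I} X_i$ is a product of non-trivial finite
  perfect groups, then
  \[
    \alpha(G) = \inf \Bigl\{ \sigma > 0 \Bigm|
    \sum\nolimits_{i \in I} \eta_{X_i}(\sigma) < \infty \Bigr\}.
  \]
\end{lemma}

\begin{proof}
  The elements of $\Irr(G)$ are the outer products of characters
  $\chi_i \in \Irr(X_i)$, almost all of them principal.  Hence
  $\zeta_G(\sigma) = \prod_i (1 + \eta_{X_i}(\sigma))$, and this lies
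  between $\sum_i \eta_{X_i}(\sigma)$ and
  $\exp \bigl( \sum_i \eta_{X_i}(\sigma) \bigr)$.
\end{proof}

Thus deleting finitely many factors does not affect $\alpha(G)$, and
$\alpha(G) = \infty$ if some factor is repeated infinitely often.  The
next proposition contains the whole construction.

\begin{proposition} \label{pro:truncate}
  Let $\varrho \in \R_{>0}$.  For $m \in \N$, let
  $H_m = \prod_{j \in \N} S_{m,j}$ be a product of non-abelian finite
  simple groups.  Suppose that
  \begin{enumerate}
  \item[\textup{(a)}] $\liminf_{m \to \infty} \alpha(H_m) \ge \varrho$,
    where $\alpha(H_m) = \infty$ is allowed;
  \item[\textup{(b)}] $\mu(S_{m,j}) \ge 2^m$ for all $m$ and $j$;
  \item[\textup{(c)}] for each $\sigma > \varrho$, we have
    $\sup_j \eta_{S_{m,j}}(\sigma) \le 1$ for all large~$m$.
  \end{enumerate}
  Then there are $n_m \in \N$ such that
  $G = \prod_{m \in \N} \prod_{j=1}^{n_m} S_{m,j}$ satisfies
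  $\alpha(G) = \varrho$.
\end{proposition}

\begin{proof}
  Put $\varrho_m = (1 - \frac{1}{m}) \min \{ \varrho, \alpha(H_m) \}$,
  so that $\varrho_m < \varrho$ and $\varrho_m \to \varrho$ by~(a).
  The series $\sum_j \eta_{S_{m,j}}(\varrho_m)$ diverges: this is
  obvious if $\varrho_m = 0$, and otherwise it follows from
  $\varrho_m < \alpha(H_m)$ and Lemma~\ref{lem:sum}.  Let $n_m$ be the
  first index at which its partial sum is at least~$1$, and set
  \[
    b_m(\sigma) = \sum\nolimits_{j=1}^{n_m} \eta_{S_{m,j}}(\sigma).
  \]
  By Lemma~\ref{lem:sum}, we have to decide where
  $\sum_m b_m(\sigma)$ converges.

  If $0 < \sigma < \varrho$, then
  $b_m(\sigma) \ge b_m(\varrho_m) \ge 1$ for all large~$m$.  Hence
  $\alpha(G) \ge \varrho$.

  Let $\sigma > \varrho$.  The first $n_m - 1$ terms of $b_m(\sigma)$
  add up to less than~$1$, since this is already so at~$\varrho_m$.
  For large~$m$, the last term is at most~$1$ by~(c), and so
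  $b_m(\sigma) \le 2$.  For such $m$ and every $\varepsilon > 0$, we
  deduce from (b) and~\eqref{equ:basic} that
  $b_m(\sigma + \varepsilon) \le 2 \cdot 2^{-m \varepsilon}$.  This
  bound is summable over~$m$, whence $\alpha(G) \le \varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (1) Choose powers $3 < q_1 < q_2 < \cdots$ of $p$ such that
  $\mu(S_\lambda(q_m)) \ge 2^m$, and take $S_{m,j} = S_\lambda(q_m)$
  for all~$j$.  In Proposition~\ref{pro:truncate}, condition~(a) holds
  because $\alpha(H_m) = \infty$, condition~(b) holds by our choice,
  and condition~(c) follows from Theorem~\ref{thm:LS}.  The resulting
  group $H = \prod_m S_\lambda(q_m)^{n_m}$ is as required.

  \smallskip

  (2) We set $K_m = 1$ for finitely many $m$ and renumber the others.
  In this way we may suppose that $\alpha(H_m) < \infty$ for all $m$
  and that each factor $S_{\lambda_m}(q)$ of $H_m$ has universal cover
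  $L_{\lambda_m}(q)$.  In particular, each $q$ occurs only finitely
  often in~$H_m$.

  An irreducible root system of rank $\ell$ has more than $\ell^2/2$
  positive roots, so Theorem~\ref{thm:LS} applies to $\lambda_m$ at
  the point $\varepsilon_m = 2/\rk(H_m)$.  After deleting finitely
  many factors from each $H_m$, we therefore have
  \begin{equation} \label{equ:pruned}
    \mu(S) \ge 2^m \quad \text{and} \quad
    \eta_S(\varepsilon_m) \le \eta_{\widetilde{S}}(\varepsilon_m) \le 1
    \qquad \text{for all factors $S$ of $H_m$.}
  \end{equation}
  Since $\varepsilon_m \to 0$, Proposition~\ref{pro:truncate} applies.
  It yields finite subproducts $K_m$ of the groups $H_m$ such that
  $G = \prod_m K_m$ satisfies $\alpha(G) = \varrho$.  As
  $\rk(H_m) \to \infty$, the group $G$ has growing Lie ranks.

  Let $\sigma > \varrho$ and $\varepsilon > 0$.  All but finitely many
  factors $S$ of $G$ belong to blocks $K_m$ with
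  $\varepsilon_m \le \varepsilon$.  For these, \eqref{equ:compare}
  and~\eqref{equ:pruned} give
  $\eta_{\widetilde{S}}(\sigma + \varepsilon) \le c^\sigma
  \eta_S(\sigma)$.  Now Lemma~\ref{lem:sum} shows that
  $\alpha(\widetilde{G}) \le \sigma + \varepsilon$, and hence
  $\alpha(\widetilde{G}) \le \varrho$.  The reverse inequality holds
  because $G$ is a quotient of~$\widetilde{G}$.
\end{proof}

\begin{remark}
  The range of $\varrho$ in part~(1) cannot be enlarged.  Indeed, for
  $\sigma < \rk(\Phi)/\lvert \Phi^+ \rvert$ the other half of
  \cite[Theorem~1.1]{LS05} states that
  $\zeta_{S_\lambda(q)}(\sigma) \to \infty$ as $q \to \infty$.
\end{remark}

%%%%%

\section{Passing to the universal covering group} \label{sec:cover}

\subsection{Lusztig series} \label{sec:DL}

Let $L = L_\lambda(q) = \mathbf{G}^F$, where $q > 3$ is a power
of~$p$.  We write $\ell$ for the rank and $W$ for the Weyl group
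of~$\mathbf{G}$.  Let $\mathbf{G}^*$ be the dual group, which is of
adjoint type, denote its Frobenius endomorphism again by~$F$, and put
$L^* = (\mathbf{G}^*)^F$.  For semisimple $g \in L^*$ we set
\[
  D(g) = \lvert L^* : \mathrm{C}_{L^*}(g) \rvert_{p'}.
\]
We use the following standard facts.

\begin{enumerate}
\item[(L1)] The $F$-stable maximal tori of $\mathbf{G}^*$ form at most
  $\lvert W \rvert$ classes under~$L^*$, and every semisimple element
  of $L^*$ lies in such a torus \cite[Propositions~25.1
  and~26.6]{MT11}.  Elements of a maximal torus that are conjugate in
  $\mathbf{G}^*$ are conjugate under~$W$ \cite[Section~3.7]{Car93}.
\item[(L2)] The rational series $\mathcal{E}(L,g)$, indexed by the
  semisimple classes of~$L^*$, partition $\Irr(L)$, and the principal
  character lies in $\mathcal{E}(L,1)$ \cite[Theorem~2.6.2]{GM20}.
  Each series has at most $\lvert W \rvert^2$ members, as it consists
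  of the constituents of at most $\lvert W \rvert$ Deligne--Lusztig
  characters~$R$, each with $\langle R,R \rangle \le \lvert W \rvert$.
\item[(L3)] The least degree of a character in $\mathcal{E}(L,g)$
  is~$D(g)$, by the Jordan decomposition of characters
  \cite[Theorem~11.5.1 and Proposition~11.5.6]{DM20}.
\item[(L4)] The index $z = \lvert L^* : [L^*,L^*] \rvert$ is at most
  $\ell + 1$ \cite[Corollary~24.13 and Proposition~24.21]{MT11}.  If
  $g \in [L^*,L^*]$, then all characters in $\mathcal{E}(L,g)$ are
  trivial on $\mathrm{Z}(L)$ \cite[Lemma~4.4 and Remark~4.6]{NT13}.
\end{enumerate}

\subsection{Comparing a simple group with its cover}

As in \cite[Appendix~A]{KPS26}, we use (L4) to recognise characters of
the simple group.  In place of an enumeration of semisimple classes by
centraliser type, we apply the power map $g \mapsto g^z$.

\begin{lemma} \label{lem:power}
  With the notation above, let $S = S_\lambda(q)$ and
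  $B = \lvert W \rvert^4 (\ell+1)^\ell$.  Then
  $\eta_L(\sigma) \le B (1 + c^\sigma) \, \eta_S(\sigma)$ for all
  $\sigma > 0$.
\end{lemma}

\begin{proof}
  To each non-principal $\chi \in \mathcal{E}(L,g)$ we assign the
  $L^*$-class of $x = g^z$.  A maximal torus contains at most
  $\lvert W \rvert$ conjugates of~$x$, and each of them has at most
  $z^\ell$ preimages under the $z$th power map of that torus.  By (L1)
  and~(L2), any given class is thus assigned to at most $B$
  characters.

  Suppose that $x \ne 1$.  As $x \in [L^*,L^*]$, facts (L2)--(L4)
  provide a non-principal character $\psi_x \in \mathcal{E}(L,x)$ of
  degree $D(x)$ that factors through~$S$.  Different classes give
  different characters~$\psi_x$.  From
  $\mathrm{C}_{L^*}(g) \le \mathrm{C}_{L^*}(x)$ we obtain
  $\chi(1) \ge D(g) \ge D(x) = \psi_x(1)$.  Hence the characters
  $\chi$ with $x \ne 1$ contribute at most $B \, \eta_S(\sigma)$
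  to~$\eta_L(\sigma)$.  By Proposition~\ref{pro:min-degree}, those
  with $x = 1$ contribute at most
  $B \, \mu(L)^{-\sigma} \le B c^\sigma \eta_S(\sigma)$.
\end{proof}

\begin{proposition} \label{pro:all-simple}
  For all $\sigma, \varepsilon > 0$ there is a constant $C$ such that
  every non-abelian finite simple group $S$ satisfies
  $\eta_{\widetilde{S}}(\sigma + \varepsilon) \le C \, \eta_S(\sigma)$.
\end{proposition}

\begin{proof}
  We may ignore finitely many groups, as well as all groups with
  $\widetilde{S} = S$.  The latter include almost all Suzuki and Ree
  groups.  By the classification of finite simple groups and their
  Schur multipliers \cite[Theorem~5.2.3 and Section~6.1]{GLS98}, two
  cases remain.

  \smallskip

  \noindent \textit{Case 1:} $S = S_\lambda(q)$ and
  $\widetilde{S} = L_\lambda(q)$.  By \cite[Theorem~1.2]{LS05}, there
  is $r = r(\varepsilon)$ such that $\zeta_L(\varepsilon) \to 1$ as
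  $\lvert L \rvert \to \infty$, where $L$ runs through the
  quasi-simple groups of Lie type of rank at least~$r$.  For these
  ranks the claim follows from~\eqref{equ:compare}.  Finitely many Lie
  types are left.  For them we may suppose that $q > 3$ and apply
  Lemma~\ref{lem:power}.

  \smallskip

  \noindent \textit{Case 2:} $S = \Alt(n)$ with $n \ge 8$, and
  $\widetilde{S}$ is its double cover.  We use the same estimates as
  \cite[Section~3]{KPS26}.  The class number of $\widetilde{S}$ is at
  most four times the number of partitions of~$n$, hence
  $e^{O(\sqrt{n})}$.  Every faithful irreducible character has degree
  at least $2^{(n-3)/2}$; see \cite[Corollary~3.2]{KW91}.  For
  large~$n$, the faithful characters therefore contribute at most
  $(n-1)^{-\sigma}$ to $\eta_{\widetilde{S}}(\sigma)$.  Since $S$ has
  an irreducible character of degree $n-1$, we get
  $\eta_{\widetilde{S}}(\sigma) \le 2 \, \eta_S(\sigma)$.
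\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
  The epimorphisms $\widetilde{G} \to G \to G/\mathrm{Z}(G)$ show that
  $\alpha(\widetilde{G}) \ge \alpha(G) \ge \alpha(G/\mathrm{Z}(G))$.
  Summing the inequality of Proposition~\ref{pro:all-simple} over the
  simple factors of $G/\mathrm{Z}(G)$ and applying
  Lemma~\ref{lem:sum}, we obtain
  $\alpha(\widetilde{G}) \le \alpha(G/\mathrm{Z}(G)) + \varepsilon$
  for every $\varepsilon > 0$.
\end{proof}

\begin{remark}
  The criterion for PRG in \cite[Theorem~1.2(3)]{KPS26}, which for
  semisimple groups goes back to \cite[Chapter~6]{Gar16}, also
  follows.  By \cite[Theorem~1.1]{LS05b}, the numbers $\eta_S(2)$ have
  a common upper bound $A$ for all non-abelian finite simple
  groups~$S$.  Hence \eqref{equ:basic} gives
  \[
    \mu(S)^{-\sigma-2} \le \eta_S(\sigma+2) \le A \, \mu(S)^{-\sigma}.
  \]
  By Theorem~\ref{thm:invariance} and Lemma~\ref{lem:sum}, a
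  quasi-semisimple group $G$ with $G/\mathrm{Z}(G) \cong \prod_i S_i$
  thus has PRG if and only if $\sum_i \mu(S_i)^{-\sigma}$ converges
  for some~$\sigma$.  Equivalently,
  $\# \{ i \mid \mu(S_i) \le n \}$ is polynomially bounded in~$n$.
\end{remark}

%%%%%

\appendix

\section{A proof of Theorem~\ref{thm:LS}} \label{sec:appendix}

For completeness we derive Theorem~\ref{thm:LS} from the facts
(L1)--(L3), whose notation we keep.  The strategy is that
of~\cite{LS05}, and no novelty is claimed.  For the inequality
\eqref{equ:roots}, compare also \cite[Proof of Theorem~5.1]{LaLu08}.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
  The root system $\Phi^*$ of $\mathbf{G}^*$ has rank $\ell$ and
  Coxeter number $h = \lvert \Phi \rvert / \ell$, so the hypothesis
  reads $\sigma > 2/h$.  Every subsystem $\Psi \subseteq \Phi^*$
  satisfies
  \begin{equation} \label{equ:roots}
    \lvert \Psi \rvert \le h \rk(\Psi).
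  \end{equation}
  To see this, we may suppose that $\Psi$ is irreducible, and we give
  it the positive system induced from~$\Phi^*$.  Its highest root has
  height $\lvert \Psi \rvert / \rk(\Psi) - 1$ in~$\Psi$
  \cite[Chapter~VI, \S1.11]{Bou02}.  This is at most the height of the
  same root in~$\Phi^*$, which is at most $h - 1$.

  Jordan's theorem on finite linear groups implies that
  $\mu(L) \to \infty$ as $q \to \infty$.  Hence, by~(L2), the
  contribution of $\mathcal{E}(L,1)$ to $\eta_L(\sigma)$ tends to~$0$.
  By (L1)--(L3), it remains to show that
  \[
    \sum\nolimits_{1 \ne g \in \mathbf{T}^F} D(g)^{-\sigma}
    \ll q^{2/h - \sigma}
  \]
  for every $F$-stable maximal torus $\mathbf{T} \le \mathbf{G}^*$.
  Here and below, implied constants depend only on $\Phi$
  and~$\sigma$.

  We sort the elements $g$ according to the subsystem $\Psi$ of roots
  that are trivial on~$g$.  There are boundedly many possibilities
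  for~$\Psi$; fix one that occurs.  As $\mathbf{G}^*$ is adjoint and
  $g \ne 1$, we have
  $n = (\lvert \Phi^* \rvert - \lvert \Psi \rvert)/2 \ge 1$.  The
  connected centraliser $\mathbf{C}$ of $g$ is reductive with root
  system~$\Psi$, and it has index at most $\lvert W \rvert$ in the
  full centraliser \cite[Section~3.5]{Car93}.  The order formula
  \cite[Section~2.9]{Car93} therefore gives $D(g) \gg q^n$.

  Moreover, $g$ lies in the $F$-stable group
  $\mathrm{Z}(\mathbf{C}) = \bigcap_{\beta \in \Psi} \ker \beta \le
  \mathbf{T}$.  Its identity component is a torus of dimension
  $\ell - \rk(\Psi)$, and its number of components is at most the
  order of the torsion subgroup of $\Z\Phi^*/\Z\Psi$.  So there are
  $\ll q^{\ell - \rk(\Psi)}$ elements $g$ with the given~$\Psi$.
  By~\eqref{equ:roots}, we have $\ell - \rk(\Psi) \le 2n/h$, and these
  elements contribute
  $\ll q^{(2/h - \sigma) n} \le q^{2/h - \sigma}$.
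\end{proof}

\end{document}
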